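\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\wt}{\widetilde}
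\allowdisplaybreaks[2]
\title{High-rank probes of automorphic induction\\
and mixed zero correlations of unrestricted support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zero correlations with small Fourier support do not show the degrees of
the cuspidal factors of an $L$-function at leading order. We remove the
support restriction by twisting with a cusp form $\tau$ on $\GL_N$ of
prime conductor $q$, where first $q$ and then $N$ tend to infinity.
Assuming the generalized Riemann hypothesis, we prove that the zeros of
$L(s,\pi_1\times\tau),\ldots,L(s,\pi_J\times\tau)$ converge jointly to
independent sine processes. Here the $\pi_j$ are tempered cuspidal
representations over $\Q$ of any degrees, unrelated by norm twists.
For a product with constituent degrees $d_j$ and multiplicities $r_j$,
the twisted form factor is $\sum_jr_j^2\min(|u|,d_j)$ on the whole real
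line. The zeros of one typical twist determine every pair $(d_j,r_j)$,
with no list of candidates. The same mean-value theorem gives a converse
theorem that allows poles on the critical line. Assuming also the
Ramanujan conjecture, an Euler product whose twists are quotients of
$L$-functions of controlled conductor satisfying the Riemann hypothesis
agrees, in mean square over the primes, with a product of integral powers
of cuspidal $L$-functions. The main step is a recursion on the rank which
evaluates mean squares of Dirichlet polynomials whose length is an
arbitrary power of the conductor.
\end{abstract}

\begingroup\small\tableofcontents\endgroup

\section{Introduction}

This paper treats two questions about the factorization of an
$L$-function into cuspidal factors. The first is whether the spacings of
zeros determine the degrees and multiplicities of the factors. The second
is whether information about zeros can force a factorization to exist.
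We answer both, under the generalized Riemann hypothesis (GRH), using
Rankin--Selberg twists of large rank. The answer to the second question
holds in mean square over the primes.

Let $\Pi$ be a cuspidal representation of a general linear group over a
number field. Automorphic induction predicts that
\begin{equation}\label{eq:induction}
 F(s)=L(s,\Pi)=\prod_{j=1}^JL(s,\pi_j)^{r_j},
\end{equation}
with distinct cuspidal $\pi_j$ on $\GL_{d_j}$ over $\Q$. Liu and Ye
\cite{LY02,LY09} proposed to study this structure through the zeros of
$F$, which should look like a superposition of independent random-matrix
spectra. Ye \cite{Ye} computed the secondary terms of all small-support
mixed correlations, and showed that correlation with the zeros of a given
$L(s,\pi)$ returns the multiplicity of $\pi$ in \eqref{eq:induction}.
That test needs the candidate $\pi$ in advance, and it assumes
\eqref{eq:induction}. The problem of finding a family of probes that
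recovers the whole structure is left open there.

The obstacle is the support. The expected pair form factor is
\begin{equation}\label{eq:formfactor}
 \sum_jr_j^2\min(|u|,d_j).
\end{equation}
Diagonal calculations reach only $|u|<1$, where \eqref{eq:formfactor}
reduces to $|u|\sum r_j^2$. The degrees are the positions of the corners,
and no corner lies in that range.

We use the probe as a twist rather than as an additional factor. Let
$\tau$ be a cusp form on $\GL_N$ of prime conductor $q$, chosen with
harmonic weight. We prove that the zeros of the functions
$L(s,\pi_j\times\tau)$ become independent sine processes of densities
$d_j$. Thus the superposition law holds for $L(s,F\times\tau)$ at every
level and with no restriction on Fourier support. In particular
\eqref{eq:formfactor} holds for all $u$. The family of probes does not
depend on $F$. The same calculation shows that a part of $F$ orthogonal
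to all cusp forms would produce Gaussian fluctuations at every frequency.
A set of zeros and poles of bounded density cannot do this, and we obtain
a converse theorem.

For a fixed $L$-function, the results of Montgomery \cite{Montgomery} and
of Rudnick and Sarnak \cite{RS} have restricted support. Lagarias and
Rodgers \cite{LR} showed that such data do not determine the limiting
process. Averages over families enlarge the support by a bounded amount
under GRH; see \cite{CLLR,CL} for Dirichlet characters and \cite{BCL} for
modular forms. Jana \cite{Jana} treats the one-level density for $\GL_N$,
again with restricted support. Unrestricted results are known over
function fields when the constant field grows, by the work of Katz and
Sarnak \cite{KS}. The converse theorems of Cogdell and
Piatetski-Shapiro \cite{CPS} give exact automorphy, but require entire
twists with prescribed functional equations.

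Hecke eigenvalues in our family are orthogonal up to length about $q$;
compare \cite{Blomer,Jana}. Orthogonality fails for longer sums, as
Iwaniec and Li \cite{IL} made precise for $N=2$. We show that it
persists, to any fixed power of $q$ when $N$ is large, for coefficients
that are not too large on Eisenstein series. The proof bounds the
off-diagonal terms by a count of short lattice vectors and lowers the
rank one step at a time by Poisson summation. We then construct enough
such coefficients from determinants of ratios of the
$L(s,\pi_j\times\tau)$. The degree $d_j$ enters because Eisenstein series
containing $\wt\pi_j$ have relative mass about $q^{-d_j}$. The use of
symmetric functions and of Giambelli's formula for ratios comes from the
random-matrix work of Bump and Gamburd \cite{BG} and of Borodin,
Olshanski and Strahov \cite{BOS}. We count automorphic representations
by the method of Jana and Nelson \cite{JN}.

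All the main results are conditional and concern twists. We do not prove
Montgomery's conjecture for a fixed $L$-function, nor the existence of
automorphic induction. Section~\ref{sec:scope} describes the remaining
gaps.

\section{Notation and main results}

All cuspidal representations are unitary and defined over $\Q$. We write
$c(\tau)$ for the arithmetic conductor of $\tau$. If $(\nu_i)$ is the
infinitesimal character of $\tau_\infty$, put
$C_\infty(\tau)=\prod_i(1+|\nu_i|)$ and $C(\tau)=c(\tau)C_\infty(\tau)$.
This is the analytic conductor up to factors depending on the rank.
The number $a_\tau(p^k)$ is the $k$th power sum of the standard local
roots. By GRH we mean that every completed Rankin--Selberg $L$-function
of two cuspidal representations has all its zeros on $\Rea s=1/2$.

Put $G_n=\GL_n$. Let $U_n$ be its upper unipotent subgroup, with the
standard character $\psi$. A \emph{seed} is a smooth function $f$ on
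$G_n(\A)$, or on a local group, such that $f(ug)=\overline{\psi(u)}f(g)$
and $f$ has compact support modulo $U_n$. For each $N$ fix a seed
$f_\infty$ on $G_N(\R)$ of $L^2$ norm one, and put
\[
 \omega(\tau)=\sum_W\Big|\int_{U_N(\R)\backslash G_N(\R)}f_\infty W\Big|^2.
\]
Here $W$ runs over a basis of the Whittaker model of $\tau_\infty$,
orthonormal for the Kirillov inner product. For a prime $q$ let
$\mathfrak F_N(q)$ be the set of cuspidal representations of $G_N(\A)$ of
conductor $q$. It is a countable union of lines
$\{\tau\otimes|\det|^{it}\}$, and we give each line Lebesgue measure.
Let $\PP_{N,q}$ be the probability measure on $\mathfrak F_N(q)$
proportional to
\[
 \frac{\omega(\tau)\,d\tau}{\Res_{s=1}L(s,\tau\times\wt\tau)},
\]
and let $\E$ denote its expectation. Lemma~\ref{lem:measure} shows that
it is well defined for large $q$.

Set $\LL=\log q$. We say that $x_{N,q}\to x$ \emph{in the probe limit} if
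\[
 \lim_{N\to\infty}\limsup_{q\to\infty}|x_{N,q}-x|=0.
\]
Fix cuspidal representations $\pi_1,\ldots,\pi_J$ of degrees
$d_1,\ldots,d_J$. We assume that they are tempered at every place, and
that $\pi_i\not\simeq\pi_j\otimes|\det|^{it}$ for $i\ne j$ and $t\in\R$.
Put
\[
 X_j(\tau)=\sum_\gamma\delta_{\LL\gamma/2\pi},
\]
where $1/2+i\gamma$ runs over the nontrivial zeros of
$L(s,\pi_j\times\tau)$, with multiplicity. The sine process of density
$d$ is the determinantal process with kernel
$\sin(\pi d(x-y))/\pi(x-y)$.

\begin{theorem}[Superposition law]\label{thm:main}
Assume GRH. In the probe limit, $(X_1,\ldots,X_J)$ converges in law to
independent sine processes of densities $d_1,\ldots,d_J$. All joint
moments of the variables $\int\phi\,dX_j$, with $\phi\in C_c(\R)$,
converge as well.
\end{theorem}

Let $F=\prod_jL(s,\pi_j)^{r_j}$ and $G=\prod_jL(s,\pi_j)^{s_j}$, with
nonnegative integer exponents and degrees $D_F,D_G$. For
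$\phi\in C_c^\infty(\R)$ put
$\widehat\phi(u)=\int\phi(x)e^{-2\pi iux}dx$ and
\[
 \mathcal R_{F,G}(\tau)=\frac{2\pi}{\LL}
 \sum_{0<\gamma_F\le1}\ \sum_{\gamma_G}
 \phi\Big(\frac{\LL(\gamma_F-\gamma_G)}{2\pi}\Big).
\]
The sums run over ordinates of $L(s,F\times\tau)$ and $L(s,G\times\tau)$,
with multiplicity. Let $\mathcal R_F^{(r)}(\tau)$ be the sum
$\mathcal R_{F,F}(\tau)$ restricted to zeros of multiplicity exactly $r$,
each counted once.

\begin{corollary}[Recovery from one probe]\label{cor:probe}
Assume GRH. In the probe limit,
\begin{align}
 \E\Big|\mathcal R_{F,G}(\tau)-D_FD_G\widehat\phi(0)
   -\int_\R\widehat\phi(u)\sum_jr_js_j\min(|u|,d_j)\,du\Big|&\to0,
   \label{eq:mixed}\\
 \E\Big|\mathcal R^{(r)}_F(\tau)
   -\Big(\sum_{r_j=r}d_j\Big)^2\widehat\phi(0)
   -\int_\R\widehat\phi(u)\sum_{r_j=r}\min(|u|,d_j)\,du\Big|&\to0.
   \label{eq:resolved}
\end{align}
The number of constituents of $F$ with degree $d$ and multiplicity $r$ is
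the drop in slope, at $u=d$, of the form factor in \eqref{eq:resolved}.
\end{corollary}

The absolute value is inside the expectation, so these are statements
about the zeros of individual $L$-functions.

For the converse theorem, call $L$ a \emph{Riemann $L$-function} if it is
an $L$-function in the sense of \cite[\S5.1]{IK} whose completion has all
its zeros on $\Rea s=1/2$. We allow poles anywhere on $\Rea s=1$, no more
in number than the degree. We say that $L$ has \emph{exponent} $\theta$
if its local roots at $p$ have modulus at most $p^\theta$ and its gamma
shifts have real part at least $-\theta$.

\begin{theorem}[Existence of a factorization]\label{thm:converse}
Assume GRH and the Ramanujan conjecture for cuspidal representations.
Let $F(s)=\prod_p\prod_{i\le D}(1-\alpha_i(p)p^{-s})^{-1}$ be any Euler
product with $|\alpha_i(p)|\le1$. Suppose that there is a constant $K_0$
with the following property. For every $n$ and every cuspidal $\tau$ of
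rank $n$, the product $L(s,F\times\tau)$ agrees at all $p\nmid c(\tau)$
with a quotient of two Riemann $L$-functions, each of degree $O_n(1)$,
exponent $\theta(n)<1/2$, and analytic conductor $O_n(C(\tau)^{K_0})$.
Then there are cuspidal representations $\sigma$ and integers $m_\sigma$
with $\sum m_\sigma^2\le D^2$ such that
\begin{equation}\label{eq:converse}
 \lim_{x\to\infty}\sum_{x<p\le x^2}\frac1p
 \Big|\sum_{i\le D}\alpha_i(p)-\sum_\sigma m_\sigma a_\sigma(p)\Big|^2=0.
\end{equation}
\end{theorem}

\begin{remark}
Each twist may have infinitely many poles, and its gamma factors and root
number are not prescribed. The hypothesis is modeled on the quotients
produced by Brauer induction.
\end{remark}

\section{Established arithmetic inputs}

We assume GRH from now on. Implied constants may depend on the ranks, on
the fixed data, and on $\varepsilon$, unless we say otherwise. The letter
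$S$ denotes a finite set of primes, and $Q_S=\prod_{p\in S}p$. We often
use $O(1)^{|S|}\ll Q_S^\varepsilon$.

\subsection{Bounds from the Riemann hypothesis}

A cuspidal representation of rank $n$ has local exponents at most
$\theta_n=1/2-1/(n^2+1)$ at every place \cite{LRS,MS}. Hence
$L(s,\sigma\times\sigma')$ is a Riemann $L$-function of exponent less than
$1$. Its exponent is less than $1/2$ if $\sigma'$ is tempered. It has a
pole at $1$ exactly when $\sigma'\simeq\wt\sigma$, and the pole is then
simple \cite{JS}.

Let $L$ be a Riemann $L$-function with exponent $\theta<1$, analytic
conductor $C$, and poles $1+it_l$. For fixed $\varepsilon'>0$ and
$\Rea s\ge\max(1/2,\theta)+\varepsilon'$,
\begin{equation}\label{eq:Littlewood}
 \Big|L^S(s)\prod_l\frac{s-1-it_l}{s-it_l}\Big|^{\pm1}
 \ll\big(Q_S\,C\,(1+|\Ima s|)\big)^\varepsilon.
\end{equation}
This is Littlewood's bound, obtained from the Borel--Carath\'eodory and
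three-circles theorems; see \cite[Theorem 5.19]{IK}. Each removed Euler
factor is bounded above and below in this half-plane.

\subsection{Whittaker functions}

Let $\mathfrak A_n$ be the set of isobaric sums
$\tau=\sigma_1\boxplus\cdots\boxplus\sigma_k$ of total rank $n$, with
$\sigma_i$ cuspidal. This is the generic spectrum of
$L^2(G_n(\Q)\backslash G_n(\A))$. Its Plancherel measure $d\tau$ is
comparable, in terms of $n$, to Lebesgue measure in the norm twists of
the $\sigma_i$. For a seed $f$ put
$\mathcal Pf(g)=\sum_{\gamma\in U_n(\Q)\backslash G_n(\Q)}f(\gamma g)$.
Unfolding gives
\begin{equation}\label{eq:Plancherel}
 \|\mathcal Pf\|^2=\int_{\mathfrak A_n}\sum_\varphi
 \Big|\int_{U_n(\A)\backslash G_n(\A)}fW_\varphi\Big|^2d\tau,
\end{equation}
where $\varphi$ runs over an orthonormal basis of $\tau$ and $W_\varphi$
is the Whittaker coefficient of the corresponding cusp form or Eisenstein
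series. At finite places the groups of integral points have volume one.

For $\tau$ unramified outside $S$, put
\[
 \ell^S(\tau)=\prod_i\Res_{s=1}L^S(s,\sigma_i\times\wt\sigma_i)
 \prod_{i<j}|L^S(1,\sigma_i\times\wt\sigma_j)|^2.
\]
If $\varphi$ is spherical outside $S$, then for almost every $\tau$
\begin{equation}\label{eq:Kirillov}
 \int_{(U_{n-1}\backslash G_{n-1})(\R\times\prod_{p\in S}\Q_p)}
 |W_\varphi(\diag(g,1))|^2dg=\frac{\varkappa\|\varphi\|^2}{\ell^S(\tau)},
 \qquad\varkappa^{\pm1}\ll Q_S^\varepsilon.
\end{equation}
Here $\varkappa$ depends only on $S$ and the ranks. The cuspidal case is
in \cite{JS}. The general case follows from Shahidi's formula for the
Whittaker coefficient \cite{Shahidi} and the unitarity of Jacquet's
integral \cite[Appendix A]{FLO}; see also the harmonic weights in
\cite{JNu}.

At a prime $p$, let $K_1(p^e)\subset G_n(\Z_p)$ be the stabilizer modulo
$p^e$ of the row $e_n=(0,\ldots,0,1)$. The representation $\tau_p$ has a
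vector fixed by this group exactly when its conductor divides $p^e$
\cite{JPSS}. By \cite{Matringe}, the newvector with $W_p(1)=1$ has squared
Kirillov norm $1+O(p^{2\theta_n-1})$.

At infinity we use \cite[Theorem 7]{JN} in the following form. There is
$\iota=\iota(n)>0$ such that, if $C_\infty(\tau)\le Z$, then $\tau_\infty$
has a Whittaker function $W$ of Kirillov norm one with
$\Rea W(g)\ge\iota$ on the set
\begin{equation}\label{eq:archnew}
 \{g:\ |g-1|<\iota,\ |e_ng-e_n|<\iota/Z\}.
\end{equation}

\begin{lemma}\label{lem:count}
Let $S$ contain the primes dividing $c$, and let $Z\ge1$. Let
$\mathfrak A_n(c,Z)$ be the set of $\tau\in\mathfrak A_n$ with
$c(\tau)\mid c$ and $C_\infty(\tau)\le Z$. Then
\begin{equation}\label{eq:count}
 \int_{\mathfrak A_n(c,Z)}\frac{d\tau}{\ell^S(\tau)}\ll Q_S^\varepsilon(cZ)^n.
\end{equation}
For $Y\ge1$ let $k(\tau;Y)$ be the total rank of the constituents of $\tau$
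of the form $\wt\pi_j\otimes|\det|^{it}$ with $|t|\le Y$. The part of the
integral on which $k(\tau;Y)=k$ is
\begin{equation}\label{eq:countk}
 \ll Y^k(Q_ScZ)^\varepsilon(cZ)^{n-k}.
\end{equation}
\end{lemma}

\begin{proof}
The first part follows the method of \cite[Theorem 9]{JN}. Take a smooth
$\mathbf h\ge0$ on $G_n(\A)$, of integral one and size $O((cZ)^n)$, which
is a bump on \eqref{eq:archnew} times the indicator of $K_1(c)$. Put
$f(g)=\int_{U_n(\A)}\mathbf h(ug)\psi(u)\,du$. Modulo $U_n(\Q)$ its
support lies in a fixed compact set. Thus $\mathcal Pf$ has $O(1)$ nonzero
terms at each point, and $\|\mathcal Pf\|^2\ll\|f\|^2\ll(cZ)^n$.

For $\tau\in\mathfrak A_n(c,Z)$ choose $\varphi$ so that $W_\varphi$ is the
product of the vectors just described. Then
$|\int fW_\varphi|=|\int\mathbf hW_\varphi|\ge\iota$, and
$\|\varphi\|^2\ll Q_S^\varepsilon\ell^S(\tau)$ by \eqref{eq:Kirillov}.
Now \eqref{eq:Plancherel} gives \eqref{eq:count}.

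If $\tau=\tau_1\boxplus\tau_2$, then \eqref{eq:Littlewood} gives
\begin{equation}\label{eq:ellsplit}
 \ell^S(\tau)\gg(Q_SC(\tau))^{-\varepsilon}\ell^S(\tau_1)\ell^S(\tau_2),
 \qquad\ell^S(\tau_1)\gg(Q_SC(\tau))^{-\varepsilon}.
\end{equation}
For \eqref{eq:countk}, let $\tau_1$ be the sum of the specified
constituents. It ranges over a set of measure $O(Y^k)$. Apply
\eqref{eq:count} to $\tau_2$.
\end{proof}

\subsection{Arrays}

Attach to each prime $p$ a copy of the ring of symmetric functions, with
Schur functions $s_\lambda$ and power sums $\mathbf p_{p,k}$. For a family
$\bl=(\lambda_p)$ of partitions, almost all empty, put
$s_{\bl}=\prod_ps_{\lambda_p}$ and $|\bl|=\prod_pp^{|\lambda_p|}$. An
\emph{array} is a finite sum $a=\sum a(\bl)s_{\bl}$. Its \emph{length} is
the largest $|\bl|$ that occurs. Substituting the Satake parameters of
$\tau$ gives a number $a(\tau)$.

The Hall inner product makes the $s_{\bl}$ orthonormal. We write $\|a\|$
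for its norm, and $\|a\|_N\le\|a\|$ for the norm of the part in which
every $\lambda_p$ has at most $N$ rows. For this inner product the
$\mathbf p_{p,k}$ behave as independent complex Gaussians of variance $k$
\cite[I.4]{Macdonald}. Equivalently,
\begin{equation}\label{eq:Hall}
 \Big\langle\exp\sum_{p,k}\frac{c_{p,k}\mathbf p_{p,k}}k,\
 \exp\sum_{p,k}\frac{c'_{p,k}\mathbf p_{p,k}}k\Big\rangle
 =\exp\sum_{p,k}\frac{c_{p,k}\overline{c'_{p,k}}}k.
\end{equation}
Given $S$, we write $a=\sum_{\bl_S}s_{\bl_S}a_{\bl_S}$, where $\bl_S$ is
supported on $S$ and the array $a_{\bl_S}$ involves only primes outside
$S$.

For $\lambda$ with at most $n$ rows, let $f_p^\lambda$ be the right
$G_n(\Z_p)$-invariant seed supported on $U_n(\Q_p)p^\lambda G_n(\Z_p)$
with value $\delta_B^{1/2}(p^\lambda)$ at
$p^\lambda=\diag(p^{\lambda_i})$. Here $\delta_B$ is the modular character
of the Borel subgroup. These seeds are orthonormal. By the
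Casselman--Shalika formula, the integral of $f_p^\lambda$ against the
normalized spherical Whittaker function is $s_\lambda(\tau_p)$. We write
$f^{\bl}=\prod_pf_p^{\lambda_p}$ and $f^a=\sum a(\bl)f^{\bl}$, omitting
terms with more than $n$ rows.

\section{Reduction of the mean square}

We consider arrays that do not involve the prime $q$. At $q$ we use the
seed
\[
 f_q(g)=(q^N-1)^{1/2}f_q^{\varnothing}(g)\,
 \mathbf 1(e_Ng\in e_N+q\Z_q^N),
\]
which has norm one. By \eqref{eq:Plancherel} there is a positive measure
$\mu$ on $\{\tau\in\mathfrak A_N:c(\tau)\mid q\}$ such that, for every
such array,
\begin{equation}\label{eq:mu}
 f=f_\infty\otimes f_q\otimes f^a\quad\text{satisfies}\quad
 \|\mathcal Pf\|^2=\int|a(\tau)|^2d\mu,\qquad\|f\|=\|a\|_N.
\end{equation}

Fix $0<\eta<1/2$ and $A_0\ge1$. Suppose that an array $a$ of length at
most $q^{A_0}$ is given for each large prime $q$. We call it
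\emph{admissible} if $\|a\|\ll q^\varepsilon$ and
\begin{equation}\label{eq:admissible}
 |\bl_S|\,|a_{\bl_S}(\tau)|^2\ll_{n,\varepsilon}
 (Q_SC(\tau))^\varepsilon\,q^{(1-\eta)k(\tau;q^\varepsilon)}
\end{equation}
for all $\varepsilon>0$, all $S\ni q$, all $\bl_S$, and all
$\tau\in\mathfrak A_n$ unramified outside $S$.

\begin{proposition}[Long mean values]\label{prop:mean}
If $a$ is admissible and $N\ge8A_0/\eta$, then
\[
 \int|a(\tau)|^2d\mu=\|a\|_N^2+O(q^{-\eta/5}).
\]
For every $N\ge2$ and all large $q$, the identity holds with no error term
for every array of length at most $q^{1/2}$.
\end{proposition}

\subsection{Auxiliary families}

Let $\Phi_\delta$ be the function on $\A^n$ which is the indicator of
$\widehat\Z^n$ times $e^{-\pi|x_\infty|^2/\delta^2}$. For an integer
$h\ge1$ and a seed $f$ on $G_n(\A)$, put
\[
 T_h(f)=\int_{G_n(\Q)\backslash G_n(\A)}\sum_{\gamma_1,\gamma_2}
 f(\gamma_1g)\overline{f(\gamma_2g)}\,
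 \Phi_\delta\Big(\frac{e_n\gamma_1g-e_n\gamma_2g}h\Big)dg,
\]
where $\gamma_1,\gamma_2\in U_n(\Q)\backslash G_n(\Q)$. A set of real seeds
is \emph{bounded} if the supports lie in a fixed compact set modulo
$U_n(\R)$ and the right derivatives of each order are uniformly bounded.

\begin{lemma}\label{lem:aux}
The function $T_h^{1/2}$ is a seminorm. Let $n\ge2$, let $S$ contain the
primes dividing $h$, and let $f=f'_\infty\otimes f^{\bl_S}\otimes f^b$,
where $f'_\infty$ lies in a bounded set and $b$ involves only primes
outside $S$. Put
\[
 m'=\prod_{p\in S}p^{\lambda_{p,n}},\qquad c=\frac h{(h,m')},\qquad
 Z=\max\Big(1,\frac1{h\delta}\Big).
\]
Then, for every $A'>0$,
\[
 T_h(f)\ll\frac{Q_S^\varepsilon|\bl_S|}{(cZ)^n}\int_{c(\tau)\mid c}
 |b(\tau)|^2\Big(1+\frac{C_\infty(\tau)}Z\Big)^{-A'}
 \frac{d\tau}{\ell^S(\tau)}.
\]
\end{lemma}

\begin{proof}
Put $Z_0=1/(h\delta)$ and $\rho=\prod_v\rho_v$, where
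\[
 \rho_p=|h|_p^{-n/2}\mathbf1_{h\Z_p^n},\qquad
 \rho_\infty(x)=(2Z_0)^{n/2}e^{-2\pi Z_0^2|x|^2}.
\]
Then $\Phi_\delta((x-x')/h)=\int_{\A^n}\rho(x-w)\rho(x'-w)\,dw$. Hence
\[
 T_h(f)=\int_{\A^n}\|\mathcal Pf_w\|^2dw,\qquad
 f_w(g)=f(g)\rho(e_ng-w),
\]
which proves the first assertion. We apply \eqref{eq:Plancherel} to $f_w$.

At $p\notin S$ only $w_p\in\Z_p^n$ contributes, and then $\rho_p=1$ on the
support of $f$. These primes give the factor $b(\tau)$. At $p\in S$ the
row $e_ng$ is $p^{\lambda_{p,n}}$ times a primitive vector. So $f_w$ is
right invariant under a conjugate of $K_1(p^{v_p(c)})$, and only $\tau$
with $c(\tau)\mid c$ occur.

At the places of $S\cup\{\infty\}$ write $g=\diag(g',1)zk$, with $z$
central and $k$ in the maximal compact subgroup. The measure is
$|\det g'|^{-1}dg'\,d^\times z\,dk$, and $x=e_ng$ depends only on $z,k$.
Apply Cauchy--Schwarz in $g'$, and apply \eqref{eq:Kirillov} to the
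translate of $\varphi$ by $zk$. This gives
\[
 \sum_\varphi\Big|\int f_wW_\varphi\Big|^2\ll
 \frac{Q_S^\varepsilon|b(\tau)|^2}{\ell^S(\tau)}
 \prod_{v\in S\cup\{\infty\}}E_v(w_v)^2.
\]
Here $E_p(w)$ is $p^{|\lambda_p|/2}$ times the mean of $\rho_p(x-w)$ over
$x$ equal to $p^{\lambda_{p,n}}$ times a primitive vector. Also
$E_\infty(w)$ is the integral of $\rho_\infty(x-w)$ over a fixed annulus.
The integral $p^{-|\lambda_p|}\int E_p^2$ is the probability that two
independent such vectors are congruent modulo $h$. Therefore
\[
 \int E_p^2\le2p^{|\lambda_p|-nv_p(c)},\qquad\int E_\infty^2\ll Z^{-n}.
\]
This proves the bound with $A'=0$.

For the decay we use the coefficients of the Capelli determinant. They
give central elements of the enveloping algebra that act on $\tau_\infty$
by the elementary symmetric functions $\mathbf e_i(\nu)$. Each of their
monomials contains at most one matrix unit $E_{ab}$ with $a=n$. Conjugate
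the matrix units by a rotation, so that $w_\infty$ is a multiple of $e_n$;
this does not change a central element. The unit $E_{ab}$ acts on
$\rho_\infty(x-w)$ as $x_a\partial_b$, and $x$ is bounded on the support
of $f$. For $a<n$ we have $x_a=(x-w)_a$. Such an operator replaces the
Gaussian by a Schwartz function on the same scale, at no cost. An operator
with $a=n$ costs $O(Z)$. Integrating by parts $A'$ times therefore gains
$(Z/|\mathbf e_i(\nu)|)^{2A'}$ in the bound above, for each $i$. Finally
$C_\infty(\tau)\ll1+\max_i|\mathbf e_i(\nu)|$, by the comparison between
the Mahler measure and the height of a polynomial.
\end{proof}

\subsection{The recursion on the rank}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Let $P_n\subset G_n$ be the stabilizer of $e_n$. For a seed $f$ on
$G_n(\A)$ put
\[
 \mathcal Mf(g)=\sum_{\gamma\in U_n(\Q)\backslash P_n(\Q)}f(\gamma g),
 \qquad\theta_\delta(g)=\sum_{v\in\Q^n}\Phi_\delta(vg),\qquad
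 I_n(f)=\int_{P_n(\Q)\backslash G_n(\A)}|\mathcal Mf|^2\theta_\delta.
\]
Successive Fourier expansions along the columns show that
$\int|\mathcal Mf|^2=\|f\|^2$. Choose
\[
 X=q^{A_0},\qquad\delta=q^{-1+\eta/2},\qquad n_0=\lceil N/2\rceil,
 \qquad M=X^{1/n_0}\le q^{\eta/4}.
\]
For $\bl$ in the support of $a$ put $m_i=\prod_pp^{\lambda_{p,i}}$. Then
$m_{i+1}\mid m_i$ and $\prod m_i\le X$, so $m_i\le M$ for $i\ge n_0$.

\emph{Short vectors.} Let $f$ be as in \eqref{eq:mu}. On the support of
$\mathcal Mf$, the row $e_Ng$ is integral, is congruent to $e_N$ modulo
$q$, and has real length at most a constant $R_0$. Let $\mathfrak n(g)$
be the number of vectors of length at most $2R_0/q$ in the lattice
\[
 \{vg_\infty:\ v\in\Q^N,\ vg_{\rm fin}\in\widehat\Z^N\}.
\]
Subtracting bottom rows and dividing by $q$ shows that the sum
$\mathcal Pf(g)=\sum_{\gamma\in P_N(\Q)\backslash G_N(\Q)}\mathcal Mf(\gamma g)$
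has at most $\mathfrak n(g)$ nonzero terms. Hence
\begin{equation}\label{eq:offdiag}
 \big|\|\mathcal Pf\|^2-\|f\|^2\big|\le\int|\mathcal Mf|^2(\mathfrak n-1).
\end{equation}
On the support of $f$, the diagonal Iwasawa coordinates have idele norms
comparable to $1/m_i$. Every nonzero lattice vector thus has length
$\gg1/m_1$. If the length of $a$ is at most $q^{1/2}$, then
$\mathfrak n=1$ on the support of $\mathcal Mf$. This proves the last
assertion.

In general, consider a line whose primitive vector has length
$l\le2R_0/q$. It contributes $O(1/ql)$ to $\mathfrak n-1$ and
$\gg\delta/l$ to $\theta_\delta-1$. So \eqref{eq:offdiag} is
$O(q^{-\eta/2}I_N(f))$, and it suffices to prove
\begin{equation}\label{eq:goal}
 I_N(f)\ll q^{\eta/4+\varepsilon}.
\end{equation}
Since $\theta_\delta$ is right invariant under $G_N(\Z_q)$, we may replace
$f_q$ by $f_q^\varnothing$ without changing $I_N(f)$.

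\emph{One step.} Let $f$ be a seed on $G_{n+1}(\A)$, and write
\[
 g=\begin{pmatrix}1_n&y\\&1\end{pmatrix}\diag(g',z)\,k,\qquad
 f_{z,k}(g')=|\det g'|^{-1/2}|z|^{n/2}f(\diag(g',z)k).
\]
The measure is $|\det g'|^{-1}|z|^n\,dy\,dg'\,d^\times z\,dk$, so
$\int\|f_{z,k}\|^2d^\times z\,dk=\|f\|^2$. We have
\[
 \mathcal Mf(g)=\sum_{\gamma\in U_n(\Q)\backslash G_n(\Q)}
 \overline{\psi(e_n\gamma y)}\,f(\diag(\gamma g',z)k).
\]
Let $z_{\rm fin}\widehat\Z=m\widehat\Z$, so that $|z|=|z_\infty|/m$.
Poisson summation in the last coordinate gives
\[
 \theta_\delta(g)=\frac\delta{|z|}\sum_{h\in m\Z}
 e^{-\pi\delta^2h^2/z_\infty^2}\sum_{v\in\Q^n}\Phi_\delta(vg')\psi(hvy).
\]
Integrate over $y\in(\A/\Q)^n$. For $h=0$ this forces
$e_n\gamma_1=e_n\gamma_2$. For $h\ne0$ it forces
$hv=e_n\gamma_1-e_n\gamma_2$. We obtain the identity
\begin{equation}\label{eq:recursion}
 I_{n+1}(f)=\int\frac\delta{|z|}\Big\{I_n(f_{z,k})
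 +\sum_{0\ne h\in m\Z}e^{-\pi\delta^2h^2/z_\infty^2}\,
 T_{|h|}(f_{z,k})\Big\}d^\times z\,dk.
\end{equation}

\emph{Nonzero frequencies.} Apply \eqref{eq:recursion} for
$n=N-1,\ldots,n_0$. A seed $f'$ on $G_n$ that arises has real component in
a bounded set, and the real parameters range over a set of bounded
measure. The finite component is obtained from $a$ by fixing the
\emph{tail} $(m_{n+1},\ldots,m_N)$ and keeping the first $n$ rows. There
are $O(M^{1+\varepsilon})$ tails. We claim that
\begin{equation}\label{eq:Th}
 T_h(f')\ll(qh)^\varepsilon\qquad(m_{n+1}\mid h).
\end{equation}
Let $S$ be the set of primes dividing $qh$. It contains the primes of the
tail. Decompose $f'$ according to $\bl_S$. By Rankin's trick there are
$O((qh)^\varepsilon)$ choices with $|\bl_S|\le X$. For each one,
Lemma~\ref{lem:aux} applies with $b=a_{\bl_S}$, since Schur functions with
more than $n$ rows vanish on $\mathfrak A_n$. We have
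\[
 h+\delta^{-1}\ge cZ\ge(\delta M)^{-1}\ge q^{1-\eta}.
\]
Insert \eqref{eq:admissible}, split $C_\infty(\tau)$ dyadically, and use
\eqref{eq:countk}. The result is
\[
 \ll(qh)^\varepsilon\sum_{k=0}^nq^{(1-\eta)k}(cZ)^{-k}\ll(qh)^\varepsilon,
\]
which proves \eqref{eq:Th}. The weights attached to the nonzero $h$ in
\eqref{eq:recursion} have sum at most one and decay rapidly for
$|h|>1/\delta$. All nonzero frequencies therefore contribute
$O(M^{1+\varepsilon}q^\varepsilon)$ to $I_N(f)$.

\emph{The last term.} Each zero frequency gives a factor
$\delta/|z|\ll\delta M\le q^{-5/8}$. At rank $n_0$ we estimate trivially.
A shifted Gaussian sum is at most the unshifted one, so
$\theta_\delta\ll\prod_i(1+\delta m_i)\ll X$ on the support of
$\mathcal Mf'$. The remaining term is
$O(q^{-5(N-n_0)/8}X\|a\|^2)$. This is $O(1)$ because $N\ge16A_0$, and
\eqref{eq:goal} follows.
\end{proof}

\begin{lemma}\label{lem:measure}
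For fixed $N\ge2$ and large $q$, the measure $\mu$ has mass one. For every
$A'>0$,
\[
 \int C_\infty(\tau)^{A'}d\mu\ll q^\varepsilon,\qquad
 \int_{\tau\notin\mathfrak F_N(q)}C_\infty(\tau)^{A'}d\mu
 \ll q^{-1+\varepsilon}.
\]
On $\mathfrak F_N(q)$ we have $d\mu=(1+o(1))\,d\PP_{N,q}$ uniformly. In
particular $\LL^{-1}\log C_\infty(\tau)\to0$ in every $L^k(\PP_{N,q})$ as
$q\to\infty$.
\end{lemma}

\begin{proof}
The mass is given by Proposition~\ref{prop:mean} with $a=1$. The proof of
Lemma~\ref{lem:aux}, with $S=\{q\}$, $w_q=e_N$, and no factor
$\rho_\infty$, gives
$d\mu\ll q^{-N+\varepsilon}C_\infty(\tau)^{-A''}d\tau/\ell^S(\tau)$ for
every $A''$. The first bound follows from \eqref{eq:count}.

If $c(\tau)\mid q$ and $\tau\notin\mathfrak F_N(q)$, then
$\tau=\tau_1\boxplus\tau_2$, where $\tau_1$ has conductor one and $\tau_2$
has rank at most $N-1$ and may be empty. The second bound follows from
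\eqref{eq:ellsplit} and \eqref{eq:count}. On $\mathfrak F_N(q)$ only the
newvector at $q$ contributes. Its Kirillov norm and
$L_q(1,\tau\times\wt\tau)$ are both $1+o(1)$. So \eqref{eq:Kirillov}
identifies $\mu$ with $\PP_{N,q}$ up to a factor $1+o(1)$ and a constant,
and comparison of masses fixes the constant.
\end{proof}

\section{The rescaled \texorpdfstring{$L$}{L}-function}

Fix a decreasing function $\chi$ of Gevrey order two, equal to $1$ on
$(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$\kappa(z)=-\int\chi'(x)e^{zx}dx$. Then $\kappa(0)=1$, and for some $c_0>0$
\begin{equation}\label{eq:kappa}
 \kappa(z)\ll\max(1,e^{\Rea z})\,e^{-c_0|z|^{1/2}},\qquad
 \chi(x)=\frac1{2\pi i}\int_{(1)}\kappa(z)e^{-zx}\frac{dz}z.
\end{equation}
Write $\pi=\pi_j$ and $d=d_j$. For $\tau\in\mathfrak F_N(q)$ define the
entire function
\[
 \xi(s)=\xi_j(s)=
 \frac{L(1/2+s/\LL,\pi\times\tau)}{L(1/2+\sigma_*/\LL,\pi\times\tau)},
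 \qquad\mathcal D=\xi'/\xi.
\]
Here $\sigma_*\ge2$ is the number $\sigma_2$ in the next lemma. Note that
$\mathcal D$ does not depend on it.

\begin{lemma}\label{lem:growth}
For every $k\ge1$ there is $\sigma_k$ such that
\begin{equation}\label{eq:Dmoment}
 \|\mathcal D(\sigma+it)\|_{2k}\ll_k\sigma^{-1}\log(2+|t|/\sigma)
 \qquad(\sigma\ge\sigma_k).
\end{equation}
For $\sigma\ge\sigma_*$,
\begin{equation}\label{eq:growth}
 \|\log\xi(\sigma)\|_2^2\ll\log\sigma,\qquad\|Y_\sigma\|_4\ll1,\qquad
 Y_\sigma:=\sup_{x\in\R}
 \frac{|\log\xi(\sigma+i\sigma x)-\log\xi(\sigma)|}{(1+|x|)^{1/3}}.
\end{equation}
The number of points of $X_j$ in a fixed interval has bounded $2k$th
moment. The norms refer to $\PP_{N,q}$ with $q\ge q_0(N,k)$. The constants
and $\sigma_k$ are independent of $N$, and the bounds are uniform when
$\pi$ is replaced by $\pi\otimes|\det|^{it_0}$ with $0\le t_0\le1$.
\end{lemma}

\begin{proof}
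We follow Selberg's method \cite{Selberg}. The conductor of
$\pi\times\tau$ is $q^dc(\pi)^N$. Hadamard's formula gives, for
$s=\sigma+it$ with $\sigma>0$,
\begin{equation}\label{eq:Hadamard}
 \Rea\mathcal D(s)+\mathcal G(s)=\sum_\rho\frac\sigma{|s-\rho|^2},\qquad
 \mathcal G(s)=\frac d2+
 O_N\Big(\frac{\log(C_\infty(\tau)(2+|s|))}{\LL}\Big).
\end{equation}
Here $\rho=i\gamma\LL$, and $\mathcal G$ comes from the conductor and gamma
factors. Put $b=1/(2k)$ and
\[
 R(s)=\frac1\LL\sum_n\frac{\Lambda(n)a_\pi(n)a_\tau(n)}{n^{1/2+s/\LL}}\,
 \chi\Big(\frac{2\log n}{b\LL}-1\Big).
\]
By \eqref{eq:kappa} and a contour shift, $-\mathcal D(s)-R(s)$ is the sum
of $e^{bz/2}\kappa(bz/2)/z$ over the points $z$ with $\xi(s+z)=0$. The
trivial zeros contribute $o(e^{-b\sigma/2})$ as $q\to\infty$. By
\eqref{eq:Hadamard}, the others contribute
$O_k(e^{-b\sigma/2}(|\mathcal D|+|\mathcal G|))$ for $\sigma\ge1$. For
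$\sigma\ge\sigma_k$ we may absorb $\mathcal D$, and obtain
\begin{equation}\label{eq:Selberg}
 |\mathcal D(s)+R(s)|\ll_ke^{-b\sigma/2}(|R(s)|+|\mathcal G(s)|+1).
\end{equation}
The array $R(s)^k$ has length at most $q^{1/2}$. For the Hall inner
product, $R(s)$ is Gaussian with variance at most
$d^2\LL^{-2}(\zeta'/\zeta)'(1+2\sigma/\LL)\ll\sigma^{-2}$. Hence
Proposition~\ref{prop:mean} and Lemma~\ref{lem:measure} give
$\|R(s)\|_{2k}\ll1/\sigma$, and \eqref{eq:Dmoment} follows. Taking
$s=\sigma_k$ in \eqref{eq:Hadamard} bounds the number of points.

In the same way $\int_{\sigma_*}^\sigma R$ has Hall variance at most
\[
 d^2\log\frac{\zeta(1+2\sigma_*/\LL)}{\zeta(1+2\sigma/\LL)}\ll\log\sigma.
\]
With \eqref{eq:Selberg}, this proves the first bound in \eqref{eq:growth}.
For an integer $l$, join $\sigma$ to $\sigma+i\sigma l$ by three segments
through the line $\Rea s=\sigma(1+|l|)$, and continue to
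$\sigma+i\sigma(l+1)$. By \eqref{eq:Dmoment}, the integral of
$|\mathcal D|$ along this path has $L^4$ norm $O(\log^2(2+|l|))$. The
bound for $Y_\sigma$ follows, since
$\sum_l\log^8(2+|l|)(1+|l|)^{-4/3}$ converges.
\end{proof}

\section{Determinants of ratios}

\subsection{Admissibility}

For $\Rea\beta>\sigma_*$ put
\[
 H(\alpha,\beta)=\frac{\xi(\alpha)/\xi(\beta)-1}{\alpha-\beta},\qquad
 \Delta(\boldsymbol\alpha,\boldsymbol\beta)
 =\det\big(H(\alpha_i,\beta_k)\big)_{i,k\le r}.
\]
We truncate the numerator just below its conductor, and the denominator
at a large power of $q$. Fix $0<\eta<1/2$ and $A\ge1$, let $\Rea\alpha<0$,
and put
\[
 u_\alpha(x)=e^{-\alpha x}\chi\Big(\frac{x-d(1-2\eta)}{d\eta}\Big),\qquad
 \widehat u_\alpha(s)=\int_\R u_\alpha(x)e^{sx}dx
 =\frac{e^{d(1-2\eta)(s-\alpha)}\kappa(d\eta(s-\alpha))}{s-\alpha}.
\]
On vertical lines to the right of $\beta$ define
\begin{align}
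 \mathfrak m(\beta)&=\frac1{2\pi i}\int
 \frac{e^{A(w-\beta)}\kappa(w-\beta)}{\xi(w)(w-\beta)}\,dw,\label{eq:m}\\
 H^\flat(\alpha,\beta)&=\frac1{2\pi i}\int
 \frac{\xi(s)\mathfrak m(\beta)-1}{s-\beta}\,\widehat u_\alpha(s)\,ds.
 \label{eq:Hflat}
\end{align}
Let $\Delta^\flat$ be the determinant formed from $H^\flat$. A subscript
$j$ means that $\xi_j$ and $d_j$ are used, and an empty determinant is $1$.

Only the ratios $\xi_j(s)/\xi_j(w)$ occur here. Remove the Euler factor at
$q$, and replace $L(s,\pi_j\times\tau)$ by the formal series
\[
 \mathbf L_j(s)=\exp\sum_{p\ne q}\sum_{k\ge1}
 \frac{a_{\pi_j}(p^k)\mathbf p_{p,k}}{kp^{ks}}.
\]
Moving the contours to the right shows that $H_j^\flat$ then becomes an
array of length at most $q^{d_j+A+1}$.

\begin{lemma}\label{lem:admissible}
Every fixed linear combination of products
$\prod_j\Delta_j^\flat(\boldsymbol\alpha_j,\boldsymbol\beta_j)$ is an
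admissible array.
\end{lemma}

\begin{proof}
On fixed vertical lines in the right half-plane,
\begin{equation}\label{eq:polybound}
 \sum_{p,k}\frac{|p^{-ks/\LL}-p^{-kw/\LL}|^2}{kp^k}\ll\log(2+|s|+|w|)
\end{equation}
uniformly in $q$, as one sees by splitting the sum at
$\log p^k=\LL/(2+|s|+|w|)$. By \eqref{eq:Hall}, products of ratios have
Hall norms of polynomial growth. Hence $\|a\|\ll1$.

To prove \eqref{eq:admissible}, expand each determinant according to the
two terms in the numerator of \eqref{eq:Hflat}. This expresses the array as
a fixed combination of integrals
\[
 \int\prod_j\Big\{\det\Big(\frac1{s_{j,i}-\beta_{j,k}}\Big)_{i,k}
 \prod_i\frac{\mathbf L_j(1/2+s_{j,i}/\LL)}{\mathbf L_j(1/2+w_{j,i}/\LL)}
 \Big\}\,V(\mathbf s,\mathbf w)\,d\mathbf s\,d\mathbf w.
\]
Here $V$ is the product of the kernels $\widehat u_\alpha$ and of the
kernels in \eqref{eq:m}. The integrand vanishes whenever two numerator
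variables with the same $j$ are equal.

To obtain $a_{\bl_S}(\tau)$, replace $\mathbf L_j$ by
$L^S(\cdot,\pi_j\times\tau)$ and multiply by the coefficient of $s_{\bl_S}$
in the Euler factors at $S$. This coefficient is entire in all variables.
When their real parts are nonnegative it is
$O(Q_S^\varepsilon|\bl_S|^{-1/2+\varepsilon})$. Indeed, multiply
$\mathbf p_{p,k}$ by $p^{k(1/2-\varepsilon)}$. By temperedness and
\eqref{eq:Hall}, each Euler factor still has bounded Hall norm.

Use the variables $s'=s/\LL$ and $w'=w/\LL$. By \eqref{eq:Littlewood} we
may move each $w'$ to the line $\Rea w'=\varepsilon$. Choose
$Y\in[q^\varepsilon/2,q^\varepsilon]$ at distance at least one from the
ordinates of the poles of the functions $L(1/2+s',\pi_j\times\tau)$. Write
each $s'$ contour as $\Gamma+\mathcal C$. The path $\Gamma$ follows
$\Rea s'=\varepsilon$ for $|\Ima s'|\le Y$ and $\Rea s'=1$ for
$|\Ima s'|\ge Y$, with horizontal joins. The loop $\mathcal C$ bounds the
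rectangle $|\Rea s'-1/2|\le\varepsilon$, $|\Ima s'|\le Y$. By
\eqref{eq:kappa} and \eqref{eq:Littlewood}, a variable $w'$, or a variable
on $\Gamma$, costs $(Q_SC(\tau))^{O(\varepsilon)}$. A variable $s'_{j,i}$
on $\mathcal C$ costs a further factor $q^{d_j(1-\eta)/2}$.

Let $l_j$ be the number of poles of $L^S(1/2+s',\pi_j\times\tau)$ inside
$\mathcal C$, with multiplicity. A term in which more than $l_j$ of the
variables $s'_{j,i}$ lie on $\mathcal C$ is zero. To see this, write the
integrand as a holomorphic function of those variables, vanishing on the
diagonals, divided by $\prod_iQ(s'_{j,i})$, where $Q$ is a polynomial of
degree $l_j$. If the roots of $Q$ are distinct, every iterated residue puts
two variables at the same root and so vanishes. The general case follows
by perturbing $Q$. Since $\sum_jd_jl_j\le k(\tau;q^\varepsilon)$, we obtain
\eqref{eq:admissible} after renaming $\varepsilon$.
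\end{proof}

\subsection{The arithmetic norms}

Put $\mathbf E(x)=\exp(-\sum_k\mathbf p_kx^k/k)$ in one copy of the ring of
symmetric functions. In Frobenius notation \cite[I.3, Example 9]{Macdonald},
\[
 \frac{\mathbf E(x)/\mathbf E(y)-1}{y-x}
 =\sum_{a,b\ge0}y^a(-x)^bs_{(a|b)},\qquad
 s_{(a_1,\ldots,a_r|b_1,\ldots,b_r)}=\det(s_{(a_i|b_k)}).
\]
Form determinants of sizes $r$ and $r'$ from the left side of the first
identity, at points $(x_i,y_k)$ and $(x'_i,y'_k)$. By Cauchy--Binet, their
Hall inner product is
\begin{equation}\label{eq:Giambelli}
 \mathbf1_{r=r'}\det\Big(\sum_{b\ge0}(x_i\overline{x'_k})^b\Big)
 \det\Big(\sum_{a\ge0}(y_i\overline{y'_k})^a\Big).
\end{equation}
Suppose instead that $\mathbf E(x)=\det(1-x\mathbf U)$, where $\mathbf U$ is
a Haar unitary matrix of size $M$. Orthogonality of characters gives the
same formula for the expectation, with $b$ restricted to $b<M$.

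Put $\xi^{[M]}(s)=\det(1-e^{-ds/M}\mathbf U)/\det(1-e^{-d\sigma_*/M}\mathbf U)$.
For the determinants $\Delta$ formed from $\xi^{[M]}$, it follows that
\begin{equation}\label{eq:CUE}
 \lim_{M\to\infty}\E\,\Delta(\boldsymbol\alpha,\boldsymbol\beta)
 \overline{\Delta(\boldsymbol\alpha',\boldsymbol\beta')}
 =\mathbf1_{r=r'}
 \det\Big(\int_0^de^{-(\alpha_i+\overline{\alpha'_k})x}dx\Big)
 \det\Big(\frac1{\beta_i+\overline{\beta'_k}}\Big).
\end{equation}

\begin{lemma}\label{lem:norm}
Let $\Psi$ be a linear combination of products $\prod_j\Delta_j$, and let
$\Psi^\flat$ be the corresponding array. Then
\[
 \lim_{\eta\to0}\lim_{A\to\infty}\lim_{q\to\infty}\|\Psi^\flat\|^2
 =\lim_{M\to\infty}\E\big|\Psi(\xi_1^{[M]},\ldots,\xi_J^{[M]})\big|^2,
\]
where $\xi_j^{[M]}$ is formed with $d=d_j$ and the $J$ matrices are
independent.
\end{lemma}

\begin{proof}
By Rankin--Selberg theory, for fixed $z$ with $\Rea z>0$,
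\[
 \sum_{p\ne q}\sum_k
 \frac{a_{\pi_i}(p^k)\overline{a_{\pi_j}(p^k)}}{kp^{k(1+z/\LL)}}
 =-\mathbf1_{i=j}\log\frac z\LL+c_{ij}+o(1).
\]
The ramified primes affect only the constant $c_{ij}$. Hence the Hall
covariance of $\log(\xi_i(s)/\xi_i(w))$ and $\log(\xi_j(s')/\xi_j(w'))$
tends to
\[
 \mathbf1_{i=j}\log\frac{(s+\overline{w'})(w+\overline{s'})}
 {(s+\overline{s'})(w+\overline{w'})}.
\]
The functions $\mathbf E(e^{-s/M})$, taken in $J$ independent copies of the
ring, have the same limiting covariances as $M\to\infty$. By
\eqref{eq:Hall}, the inner products of products of ratios therefore have
the same limits in both models. These limits are rational functions,
regular in the right half-plane, and they factor over $j$. By
\eqref{eq:Giambelli}, the limit for $\Delta(\mathbf s,\boldsymbol\beta)$
and $\Delta(\mathbf s',\boldsymbol\beta')$ is
\begin{equation}\label{eq:GaussGram}
 \mathbf1_{r=r'}\det\Big(\frac1{s_i+\overline{s'_k}}\Big)
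 \det\Big(\frac1{\beta_i+\overline{\beta'_k}}\Big).
\end{equation}

By \eqref{eq:polybound} we may let $q\to\infty$ under the integrals
defining $\Psi^\flat$. Then move each $w$ to $\Rea w=\sigma_*$. As
$A\to\infty$ only the residues at $w=\beta$ survive. This replaces
$\Delta^\flat$ by the integral of $\Delta(\mathbf s,\boldsymbol\beta)$
against $\prod_i\widehat u_{\alpha_i}(s_i)\,ds_i/2\pi i$. Since
$1/z=\int_0^\infty e^{-zx}dx$, the first determinant in
\eqref{eq:GaussGram} becomes
$\det(\int_0^\infty u_{\alpha_i}\overline{u_{\alpha'_k}})$. Letting
$\eta\to0$ gives \eqref{eq:CUE}.
\end{proof}

\section{Identification of the limiting process}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If convergence in law fails, it fails along a sequence $N\to\infty$ in
which $q$ may be taken as large as we wish in terms of $N$. We choose $q$
so large that Lemma~\ref{lem:growth} applies and all error terms that
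tend to zero for fixed $N$ also tend to zero along the sequence. In
particular, by Proposition~\ref{prop:mean} and Lemmas~\ref{lem:measure}
and~\ref{lem:admissible}, a diagonal choice ensures that
\begin{equation}\label{eq:upper}
 \limsup\E|\Psi^\flat(\tau)|^2\le\lim_{q\to\infty}\|\Psi^\flat\|^2
\end{equation}
for the countably many $\Psi^\flat$ whose coefficients and parameters lie
in $\Q(i)$. It suffices to find a subsequence along which the asserted
convergence holds.

\emph{Compactness.} Under GRH, the modulus of a completed $L$-function is
symmetric about the critical line and increases away from it. On a compact
set, $\xi_j$ is therefore bounded in terms of $\mathcal G$ and of its
values on a vertical segment to the right. By \eqref{eq:growth}, the tuple
$(\xi_j)$ is tight for locally uniform convergence. Pass to a subsequence
that converges in law, and keep the name $(\xi_j)$ for the limit. By
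Hurwitz's theorem its zeros are purely imaginary. Moreover
\begin{equation}\label{eq:limitFE}
 |\xi_j(-\overline s)|=e^{d_j\Rea s}|\xi_j(s)|,
\end{equation}
and $e^{d_j\Rea s/2}|\xi_j(s)|$ increases with $|\Rea s|$. By Fatou's
lemma, \eqref{eq:growth} holds for the limit.

By \eqref{eq:kappa} and \eqref{eq:growth}, the tails of the integrals
\eqref{eq:m} and \eqref{eq:Hflat} are uniformly small in probability. The
Euler factor at $q$ is $1+o(1)$ uniformly for $\Rea s\ge0$. Hence
$\Psi^\flat(\tau)$ converges in law to the same expression in the limiting
functions. By Fatou's lemma, that expression satisfies \eqref{eq:upper}.

\emph{Removing the truncations.} We now work with the limit and drop the
index $j$. Moving $w$ to $\Rea w=\sigma_*$ shows that
$\mathfrak m(\beta)\to1/\xi(\beta)$ almost surely as $A\to\infty$. Thus
$H^\flat(\alpha,\beta)$ tends to
\[
 \frac1{2\pi i}\int H(s,\beta)\widehat u_\alpha(s)\,ds.
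\]
The function $H(s,\beta)$ is entire in $s$. Move the contour to
$\Rea s=-1/\eta$, which is justified by monotonicity and
\eqref{eq:growth}. The residue at $s=\alpha$ is $H(\alpha,\beta)$. On the
new line, for small $\eta$,
\[
 \frac{\widehat u_\alpha(s)}{s-\beta}\ll
 \eta^2e^{-d/\eta}e^{-c_1|\eta s|^{1/2}}.
\]
By \eqref{eq:limitFE}, the remaining integral is
\[
 \ll\eta+\frac{\eta\,|\xi(1/\eta)|}{|\xi(\beta)|}\int_\R
 \exp\big(Y_{1/\eta}(1+|x|)^{1/3}-c_1|x|^{1/2}\big)dx.
\]
The last integral is bounded in probability. By \eqref{eq:growth},
$|\xi(1/\eta)|\le\eta^{-1/2}$ with probability tending to one. So the
remainder tends to zero in probability as $\eta\to0$. Two more applications
of Fatou's lemma, together with Lemma~\ref{lem:norm}, give
\begin{equation}\label{eq:domination}
 \E|\Psi(\xi_1,\ldots,\xi_J)|^2\le
 \lim_{M\to\infty}\E\big|\Psi(\xi_1^{[M]},\ldots,\xi_J^{[M]})\big|^2.
\end{equation}
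By continuity the coefficients of $\Psi$ may now be arbitrary.

\emph{From the inequality to equality.} Chhaibi, Najnudel and Nikeghbali
\cite{CNN} proved that $\xi_j^{[M]}$ converges in law, locally uniformly,
to an entire function $\xi_j^{[\infty]}$. Its zeros are the points
$2\pi ix$, where $x$ runs over a sine process of density $d_j$. Put
\[
 B_j(\beta)=e^{-d_j\Rea\beta}\,\frac{\xi_j(-\overline\beta)}{\xi_j(\beta)}.
\]
This has modulus one by \eqref{eq:limitFE}, and the same is true in the
matrix model. For distinct $\beta_i$ and $\alpha_i=-\overline{\beta_i}$,
\[
 \prod_i\frac{\xi_j(\alpha_i)}{\xi_j(\beta_i)}\cdot
 \det\Big(\frac1{\alpha_i-\beta_k}\Big)
 =\det\Big(\frac1{\alpha_i-\beta_k}+H_j(\alpha_i,\beta_k)\Big).
\]
The Cauchy determinant is nonzero, and the right side is a linear
combination of determinants $\Delta_j$. Let $\Phi$ be a polynomial in
finitely many variables $B_j(\beta)$, with $\beta\in\Q(i)$, of degree at
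most one in each. Then $\Phi$ has the form $\Psi$, and
\eqref{eq:domination} gives
\begin{equation}\label{eq:torus}
 \E|\Phi(B)|^2\le\E|\Phi(B^{[\infty]})|^2.
\end{equation}
Letting points $\beta$ coalesce, we obtain \eqref{eq:torus} for every
polynomial, by bounded convergence. Multiplication by a monomial does not
change the modulus, so it holds for every trigonometric polynomial. The
functions $|\Phi|^2$ are dense among the nonnegative continuous functions
on a torus. Thus each finite-dimensional law of $B$ is dominated by that
of $B^{[\infty]}$. Both have mass one, so they are equal.

The values $B_j(\beta)$ determine $\xi_j$. Indeed, the ratio $g$ of two
functions with the same values satisfies $g(-\overline\beta)=g(\beta)$ on
an open set. One side is holomorphic and the other is antiholomorphic, so
$g$ is constant, and $g(\sigma_*)=1$. A continuous injection of Polish
spaces is a Borel isomorphism onto its image. Hence $(\xi_j)$ has the law
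of $(\xi_j^{[\infty]})$. Hurwitz's theorem gives the convergence of the
zeros. The convergence of moments follows from the uniform integrability
in Lemma~\ref{lem:growth}.
\end{proof}

\section{High-rank probes and automorphic induction}

\subsection{Recovering degrees and multiplicities}

\begin{proof}[Proof of Corollary~\ref{cor:probe}]
Fix $T_0\ge1$. For $0\le t\le1$ put
\[
 Y(t)=\frac1{T_0}\sum_{t<\gamma_F\le t+2\pi T_0/\LL}\ \sum_{\gamma_G}
 \phi\Big(\frac{\LL(\gamma_F-\gamma_G)}{2\pi}\Big).
\]
Then $\int_0^1Y(t)\,dt$ differs from $\mathcal R_{F,G}(\tau)$ only through
zeros near heights $0$ and $1$. By Lemma~\ref{lem:growth}, the difference
has mean absolute value $O_{T_0}(1/\LL)$, and $\E|Y(t)|^2$ is bounded
uniformly in $t$.

Let $Y^\infty$ be the same statistic for the superpositions
$\sum r_jX_j^\infty$ and $\sum s_jX_j^\infty$ of independent sine
processes. The Fourier transform of $(\sin\pi dx/\pi x)^2$ is
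$\max(d-|u|,0)$. Hence $\E Y^\infty$ is the main term in \eqref{eq:mixed}.
Apply Theorem~\ref{thm:main} to the representations
$\pi_j\otimes|\det|^{it}$, and integrate over $t$ using the reverse Fatou
lemma. The iterated upper limit of the left side of \eqref{eq:mixed} is
then at most $\E|Y^\infty-\E Y^\infty|$. Sine processes are mixing
\cite{Soshnikov}, so this tends to zero as $T_0\to\infty$.

The union of the $X_j^\infty$ is almost surely simple. So, with probability
tending to one, the zeros of $\prod_jL(s,\pi_j\times\tau)$ in a fixed
rescaled window are all simple. On that event the zeros of multiplicity
$r$ of $L(s,F\times\tau)$ in the window are those of the factors with
$r_j=r$. The same argument now proves \eqref{eq:resolved}.
\end{proof}

For example, products of two distinct factors with degrees $(1,3)$ and
$(2,2)$ have the same total degree and the same form factor $2|u|$ for
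$|u|\le1$. At $u=2$ their form factors are $3$ and $4$.

\subsection{Existence of a factorization}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Put $a_F(p^k)=\sum_i\alpha_i(p)^k$. For cuspidal $\sigma$, let
$m_\sigma\in\Z$ be the order of the pole of $L(s,F\times\wt\sigma)$ at
$s=1$. Consider the pairing
\[
 \lim_{s\to1^+}\frac{\sum_px(p)\overline{y(p)}\,p^{-s}}{\log(1/(s-1))}.
\]
The sequences $a_\sigma(p)$ are orthonormal for it, and $a_F$ pairs with
$a_\sigma$ to give $m_\sigma$. Bessel's inequality gives
$\sum m_\sigma^2\le D^2$. Put
\[
 F_0=F\prod_\sigma L(s,\sigma)^{-m_\sigma},\qquad
 b(p^k)=a_F(p^k)-\sum_\sigma m_\sigma a_\sigma(p^k).
\]
The coefficients $b$ are bounded. Each twist of $F_0$ is a quotient of
Riemann $L$-functions as in the hypothesis, with a constant $K_1$ in place
of $K_0$. By the choice of the $m_\sigma$, the poles of numerator and
denominator on $\Rea s=1$ cancel exactly. Hence \eqref{eq:Littlewood} gives,
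for $\tau\in\mathfrak A_n$ unramified outside $S$,
\begin{equation}\label{eq:F0bound}
 \frac d{ds}\log L^S(s,F_0\times\tau)\ll
 \big(Q_SC(\tau)(1+|\Ima s|)\big)^\varepsilon
 \qquad(\Rea s\ge\tfrac12+\varepsilon).
\end{equation}

Fix a real $w\in C_c^\infty((1/2,3))$ with $w=1$ on $[1,2]$. For $A\ge1$ and
$0\le t\le1$ consider the array
\[
 R_t=\frac1\LL\sum_{p\ne q}\sum_k
 \frac{(\log p)\,b(p^k)\,\mathbf p_{p,k}}{p^{k(1/2+it)}}\,
 w\Big(\frac{k\log p}{A\LL}\Big).
\]
Both $R_t$ and $R_t^2$ satisfy \eqref{eq:admissible}, even without the last
factor. Indeed, the part of $R_t$ outside $S$ has value
$O((Q_SC(\tau))^\varepsilon)$, by \eqref{eq:F0bound} and Mellin inversion.
In the part at $S$, and in its square, the coefficient of $s_{\bl_S}$ is
$O(Q_S^\varepsilon|\bl_S|^{-1/2})$. This is seen by multiplying
$\mathbf p_{p,k}$ by $p^{k/2}$ and taking Hall norms.

Put
\[
 V_q=\frac1{\LL^2}\sum_p\frac{|b(p)|^2(\log p)^2}p\,
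 w\Big(\frac{\log p}{A\LL}\Big)^2.
\]
This is bounded for fixed $A$. Let $q\to\infty$ along a sequence on which
$V_q$ tends to its upper limit $V$, and fix $N$ large in terms of $A$. The
higher prime powers contribute $o(1)$ to the Hall norms. By
Lemma~\ref{lem:measure}, the representations outside $\mathfrak F_N(q)$
contribute $o(1)$ to the mean squares. Proposition~\ref{prop:mean}
therefore gives
\[
 \E|R_t(\tau)|^2\to V,\qquad\limsup\E|R_t(\tau)|^4\le2V^2.
\]
By H\"older's inequality and Fatou's lemma,
\begin{equation}\label{eq:L1lower}
 \liminf\E\int_0^1|R_t(\tau)|\,dt\ge(V/2)^{1/2}.
\end{equation}

We now express $R_t(\tau)$ through zeros. Put
$\wt w(y)=\int w(x)e^{ixy}dx$. Move the Mellin contour to a line slightly
to the left of $\Rea s=1/2$, but to the right of the exponents of the
$L$-functions involved. For $\tau\in\mathfrak F_N(q)$ this gives
\[
 R_t(\tau)=\sum_\gamma\pm A\,\wt w\big(A\LL(\gamma-t)\big)
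 +O_{N,A}\big(q^{-c_N}\log C(\tau)\big),
\]
with $c_N>0$. Here $1/2+i\gamma$ runs over the zeros of the numerator and
denominator of $L(s,F_0\times\tau)$. The integral over $0\le t\le1$ of the
modulus of one term is $O(\LL^{-1}(1+\gamma^2)^{-1})$, uniformly in $A$. By
Hadamard's formula,
\[
 \sum_\gamma\frac1{1+\gamma^2}\ll K_1\log C(\tau)+O_N(1),
\]
with an absolute constant. So the left side of \eqref{eq:L1lower} is
$O(K_1)$, with a constant independent of $A$ and $N$. Thus $V\ll K_1^2$, and
\[
 \limsup_{q\to\infty}\sum_{q^A<p\le q^{2A}}\frac{|b(p)|^2}p
 \ll\frac{K_1^2}{A^2}.
\]
Given a large $x$, choose a prime $q$ with $x^{1/A}/2<q\le x^{1/A}$.
Replacing $q^A$ by $x$ changes the sum by $o(1)$. Since $A$ is arbitrary,
\eqref{eq:converse} follows.
\end{proof}

\subsection{Scope of the probe and further development}\label{sec:scope}

Corollary~\ref{cor:probe} gives the degrees and multiplicities of the
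constituents. It does not name them. A candidate of one of the degrees
found can then be tested by the mixed correlation of \cite{Ye}.

The conductor tends to infinity before the rank, and no rate is claimed.
The statistics belong to the twisted function. Correlations of the zeros
of $F$ itself, at large height and beyond the range of \cite{RS}, remain
unknown. The Riemann hypothesis is used for the auxiliary families in
Lemmas~\ref{lem:count} and~\ref{lem:admissible}, as well as for the twists
under study. Some input of this kind is to be expected, since exceptional
zeros are known to distort zero spacings \cite{CI}.

Theorem~\ref{thm:converse} gives an identity in mean square, and it does
not show that the integers $m_\sigma$ are nonnegative. For $F=L(s,\Pi)$
over a general number field, its hypothesis includes the meromorphic
continuation of the twists, which is not known. Equality of the local
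factors at every prime is a further problem.

\end{document}
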